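\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newcommand{\Ad}{\mathbf{A}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Zhat}{\widehat{\Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
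\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Counting non-generic adelic point groups]
{Counting elliptic curves with non-generic adelic point groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angelakis and Stevenhagen proved that almost all elliptic curves over a
number field $K$ of degree $n$ have the same group of adelic points.
We count the exceptions, for every $K$. Among the roughly $X^{2n}$
integral short Weierstrass models with coefficients of size below $X$,
their number is asymptotic to
$$
cX^{n/6}(\log X)^3\qquad\text{or}\qquad cX^{n/d}\quad(d=1,2,3,4),
$$
and all five possibilities occur. The first applies to $\Q$ and to every
tamely ramified field. We also prove an asymptotic formula for each
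isomorphism type separately, and determine which sets of cyclic summands
can be missing from an adelic point group.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
An elliptic curve $E$ over a number field $K$ has a compact group of
points over each completion of $K$, and the product
$E(\Ad_K)=\prod_{\gp\le\infty}E(K_\gp)$ is its \emph{adelic point group}.
The factors carry a great deal of arithmetic information, nearly all of
which is lost in the product. Indeed, Angelakis and Stevenhagen
\cite[Theorem 1.1]{AS}, extending the case $K=\Q$ from \cite{Ang}, showed
that if $K$ has degree $n$, then almost every $E/K$ is \emph{generic}, in
the sense that $E(\Ad_K)$ is isomorphic to the topological group
$$
\cE_n=(\R/\Z)^n\times\Zhat^n\times\prod_{m=1}^\infty\Z/m\Z .
$$
To make this precise, fix any norm $\|\cdot\|$ on $\R\otimes_\Z\cO_K^2$,
and let $S_X$ be the set of non-singular models
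$$
E_{a,b}:\ y^2=x^3+ax+b
$$
with $a,b\in\cO_K$ and $\|(a,b)\|<X$. We have $\#S_X\asymp X^{2n}$, and
the theorem says that the number $N_K(X)$ of non-generic curves in $S_X$
is $o(X^{2n})$.

The proof in \cite{AS} rests on the theorems of Jones \cite{Jones} and
Zywina \cite{Zyw1} that almost all curves have the largest possible Galois
image. Zywina's later estimates \cite[Section 1.3]{Zyw2} turn it into the
bound $N_K(X)\ll X^{2n-1/2+\eps}$. As only finitely many division fields
matter for a given $K$ \cite[Theorem 5.4]{AS}, the Cohen--Serre form of
Hilbert irreducibility \cite[Theorem 1.2]{Zyw2} even gives
$N_K(X)\ll X^{3n/2}\log X$. No argument through maximal Galois images can
get below $X^n$, because of the curves $E_{a,0}$. In the other direction,
$N_K(X)$ is unbounded \cite[Theorem 1.2]{AS}. We determine its exact growth.

\begin{theorem}
\label{thm:main}
Let $K$ be any number field, of degree $n$. There exist an integer
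$d_K\in\{1,2,3,4,6\}$, depending only on $K$, and a constant $c>0$ such
that
$$
N_K(X)\sim
\begin{cases}
cX^{n/6}(\log X)^3&\text{if } d_K=6,\\
cX^{n/d_K}&\text{if } d_K<6
\end{cases}
$$
for $X\to\infty$. All five values of $d_K$ occur. We have $d_K=6$ if every
prime number lies below some prime of $K$ that is not wildly ramified, and
in particular if $n$ is coprime to the discriminant of $K$.
\end{theorem}

\noindent
The integer $d_K$ has a simple meaning. By a \emph{family of degree $d$}
we mean a set of non-singular models of one of the forms
\begin{equation}
\label{eq:families}
\{E_{0,b\lambda^d}\}\ \ (d\mid6),\qquad
\{E_{a\lambda^d,0}\}\ \ (d\mid4),\qquad
\{E_{a\lambda^{2d/3},\,b\lambda^d}\}\ \ (d=3,6),
\end{equation}
where $a,b\in K^*$ are fixed and $\lambda$ ranges over $K^*$. Then $d_K$ is
the least degree of a family consisting of non-generic curves. For
instance, it equals $6$ for $\Q$, it equals $4$ for $\Q(\sqrt{-2})$, and it
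equals $2$ for $\Q(\sqrt3)$.

\medskip\noindent
There are four steps in the proof. In Section \ref{S:missing}, we replace
the sufficient condition for genericity in \cite{AS} by an exact one. For a
set $\Sigma$ of prime powers, put
$$
\cE_n(\Sigma)=(\R/\Z)^n\times\Zhat^n\times
\prod_{q\notin\Sigma}(\Z/q\Z)^\omega,
$$
where $q>1$ ranges over prime powers and $\omega$ is the countably infinite
cardinal. Thus $\cE_n(\emptyset)\cong\cE_n$. The first assertion below is
stated in \cite[Remark 5.8]{AS}, with the group-theoretic part of its proof
omitted.

\begin{theorem}
\label{thm:types}
For every $E/K$, there is a unique finite set $\Sigma(E)$ of prime powers
with $E(\Ad_K)\cong\cE_n(\Sigma(E))$. A finite set $\Sigma$ arises in this
way, from some curve over some number field, if and only if we have
$$
\ell^{k+1}\in\Sigma\ \Longrightarrow\ \ell^k\in\Sigma
\qquad\text{for all prime powers }\ell^k>3.
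$$
\end{theorem}

\noindent
In Section \ref{S:twists}, we count the non-generic curves with a given
$j$-invariant. In Section~\ref{S:large}, we sum these counts over the
curves with $\Sigma(E)\not\subset\{2\}$. Their $j$-invariants come from
modular curves of degree at least $32$, and the theorems of Roth, Siegel
and Faltings make the sum converge. The last step, in Sections \ref{S:two}
and \ref{S:torus}, deals with the curves having $2\in\Sigma(E)$, which we
parametrize by a toric surface. Section~\ref{S:distribution} combines the
results, and yields the frequency of each individual group.

\begin{theorem}
\label{thm:each}
Let $\Sigma\ne\emptyset$ be of the form $\Sigma(E)$ for some $E/K$; the set
$\{2\}$ always is. Then there exist $d\in\{1,2,3,4,6\}$ and $c>0$ with
$$
\#\{E\in S_X:E(\Ad_K)\cong\cE_n(\Sigma)\}\sim cX^{n/d}(\log X)^{\nu}.
$$
Here $\nu=0$, unless $\Sigma=\{2\}$ and $d=6$. In that case, $\nu=3$ if
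$\sqrt3\notin K$ and $\nu=5$ if $\sqrt3\in K$.
\end{theorem}

\noindent
A non-generic curve has two equal consecutive $\ell$-power division fields.
Over $\Q$, such coincidences were classified by Rouse and Zureick-Brown
\cite{RZB} and by Daniels and Lozano-Robledo \cite{DLR}, and Yvon
\cite{Yvon} gave necessary conditions for them over number fields. Curves
with exceptional Galois images or prescribed level structure have been
counted by naive height in \cite{Grant,HS,PPV,Phillips}, among others, and
the dominance of the twists with $j=0$ already appears in \cite{PPV}. Our
use of Poisson summation on a torus follows Batyrev and Tschinkel
\cite{BT}, whose method was extended to toric stacks by Darda and Yasuda
\cite{DY}. However, $\|(a,b)\|$ is not a naive height, as it gives $a$ and
$b$ the same weight. The region in which we count therefore has long spikes
towards $j=1728$, and much of the work consists in showing that these
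contain few points.

\section{Missing summands of the torsion closure}
\label{S:missing}

\noindent
Throughout, $q>1$ is a power of a prime $\ell$, and a \emph{$q$-summand} is
a cyclic direct summand of order $q$. By \cite[Sections 2 and 3]{AS}, we
have
$$
E(\Ad_K)\cong(\R/\Z)^n\times\Zhat^n\times T_{E/K},\qquad
T_{E/K}=\prod_{\gp\le\infty}T_\gp\cong\prod_q(\Z/q\Z)^{e(q)}.
$$
Here $T_\gp$ is the torsion subgroup of $E(K_\gp)$ for finite $\gp$, and
its component group for infinite $\gp$. The exponents $e(q)\le\omega$ are
invariants of the topological group $E(\Ad_K)$. We define $\Sigma(E)$ as
the set of $q$ for which $e(q)$ is finite. By \cite[Theorem 5.4]{AS}, it is
contained in a finite set $\Sigma_K$ that depends only on $K$.

Write $Z(m)=K(E[m])$ and $G_m=\Gal(Z(m)/K)\subset\GL_2(\Z/m\Z)$, and put
$M=E[\ell q]$. For finite $\gp$ with decomposition group
$D\subset G_{\ell q}$, the group $T_\gp$ has a $q$-summand if and only if
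$T_\gp[\ell q]\cong M^D$ has one. By the Chebotarev density theorem,
\begin{equation}
\label{eq:cheb}
q\in\Sigma(E)\iff
\text{$M^g$ has no $q$-summand for any $g\in G_{\ell q}$.}
\end{equation}
Note that $M^g$ has a $q$-summand exactly when $q$ is an elementary divisor
of $g-1$. In particular, $q\in\Sigma(E)$ implies $Z(q)=Z(\ell q)$. By
\cite[Proposition 5.2]{AS}, this equality in turn implies
\begin{equation}
\label{eq:tower}
Z(\ell q)=Z(\ell)\ \text{ if $\ell$ is odd},\qquad
Z(2q)=Z(4)\ \text{ if $4\mid q$}.
\end{equation}
We will also use a consequence of the Cayley--Hamilton theorem:
\begin{equation}
\label{eq:CH}
\text{if $g$ is non-scalar modulo $\ell$ and $g^2$ is scalar, then
$\tr g=0$ and $g^2=-\det g$.}
\end{equation}

\begin{lemma}
\label{lem:elements}
Suppose that $Z(q)=Z(\ell q)$, and write $G=G_{\ell q}$.
\begin{itemize}
\item[(a)] If $\ell$ is odd and $g\in G$ has order $\ell$, then $\ell=3$
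and $M^g\cong\Z/3\Z$.
\item[(b)] If $4\mid q$ and $g=1+2x\in G$, then $x$ is idempotent
modulo $2$. If $\det g\equiv1\bmod4$, then $g\equiv\pm1\bmod4$. Otherwise,
$g$ is conjugate to a matrix $\diag(u,v)$ with $u\equiv1$ and
$v\equiv-1\bmod q$.
\item[(c)] Let $D\subset G$ be a subgroup fixing a point of order $q$, and
for $q=3$ assume $3\nmid\#G$. Then $D$ is cyclic, of order prime to $\ell$
if $\ell$ is odd, and of order at most $2$ if $\ell=2$. For $4\mid q$, the
determinant modulo $4$ is injective on $D$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:tower}, $x=g-1$ is non-zero and nilpotent modulo $\ell$,
so $\ell$ divides its trace and determinant. For $\ell\ge5$, we get the
contradiction $g^\ell\equiv1+\ell x\not\equiv1\bmod\ell^2$, as in
\cite[IV-23]{Serre}. For $\ell=3$, we find $g^3\equiv1+(3-\det x)x\bmod9$.
Hence $\det x\equiv3\bmod9$, and $x$ has elementary divisors $1$ and $3$.

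(b) By \eqref{eq:tower}, $g^2=1+4(x+x^2)$ is trivial, so $x$ is idempotent
modulo $2$. We have $\det g\equiv1+2\tr x\bmod4$. If $\tr x$ is even, then
$x$ is $0$ or $1$ modulo $2$. If it is odd, then $x$ has distinct
eigenvalues modulo $2$, and can be diagonalized by Hensel's lemma. This
gives $g=\diag(u,v)$ with $u\equiv1$ and $v\equiv-1\bmod4$, and as $g^2=1$
these congruences hold modulo $q$.

(c) Modulo $\ell$, or modulo $4$ if $4\mid q$, the group $D$ embeds in the
group of matrices $\left(\begin{smallmatrix}1&*\\0&*\end{smallmatrix}\right)$.
This settles the case $q=2$. For odd $\ell$, part (a) gives $\ell\nmid\#D$,
so the determinant embeds $D$ in $\FF_\ell^*$. For $4\mid q$, a non-trivial
kernel of the determinant modulo $4$ would contain a lift of
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$, contrary
to (b).
\end{proof}

\begin{proposition}
\label{prop:criterion}
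We have $q\in\Sigma(E)$ if and only if $Z(q)=Z(\ell q)$ and, in addition,
\begin{itemize}
\item[(i)] in case $q=3$, the order of $G_9$ is prime to $3$;
\item[(ii)] in case $4\mid q$, no element of $G_{2q}$ is conjugate to a
matrix $\diag(1+q,v)$ with $v\equiv-1\bmod q$.
\end{itemize}
For $q\in\Sigma(E)$, we have $e(q)=0$.
\end{proposition}

\begin{proof}
The conditions are necessary by \eqref{eq:cheb} and Lemma
\ref{lem:elements}(a). Assume that they hold, and that $M^g$ has a
$q$-summand. Then $g\ne1$, and Lemma \ref{lem:elements}(c) applies to
$\langle g\rangle$. If $\ell$ is odd, $g$ has order prime to $\ell$, so
$M^g$ is a direct summand of $M$ and is free over $\Z/\ell q\Z$, a
contradiction. So $\ell=2$ and $g^2=1$. If $g\not\equiv1\bmod2$, then
\eqref{eq:CH} gives $\det(g-1)=0$, and $M^g$ is again free. Hence
$g\equiv1\bmod2$, which forces $4\mid q$. Now $\det g\equiv-1\bmod4$, and
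Lemma \ref{lem:elements}(b) and (ii) give $M^g\cong\Z/2q\Z\times\Z/2\Z$,
again a contradiction.

Let $q\in\Sigma(E)$. If $M^D$ has a $q$-summand for a subgroup
$D\subset G_{\ell q}$, then $D$ is cyclic by Lemma \ref{lem:elements}(c),
contrary to \eqref{eq:cheb}. Thus no finite prime contributes to $e(q)$. An
infinite prime can only contribute if $q=2$, the prime is real, and complex
conjugation fixes $Z(2)$. This is impossible, as $Z(2)=Z(4)$ contains
$\sqrt{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:types}]
The first assertion has just been proved. Suppose $\ell q\in\Sigma(E)$ with
$q>3$. Then $Z(q)=Z(\ell^2q)$ by \eqref{eq:tower}, and only condition (ii)
for $q$ needs checking. If $g\in G_{4q}$ reduces to $\diag(1+q,v)$ modulo
$2q$, then $g^2$ is trivial modulo $2q$ and has upper left entry $1+2q$,
contradicting $Z(2q)=Z(4q)$.

For the converse, let $\Gamma(\ell^{m+1})\subset\GL_2(\Z_\ell)$ be the
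kernel of reduction modulo $\ell^{m+1}$. The powers of $\ell$ that are not
an elementary divisor of $g-1$ for any $g$ in this group are
$\ell,\dots,\ell^m$. Adjoining $-1$ for $\ell=2$, or an element of order
$3$ of $\SL_2(\Z)$ for $\ell=3$, removes $\ell$ and nothing else from this
list. For $\GL_2(\Z_\ell)$, the list is empty. Every set $\Sigma$ as in the
theorem is therefore obtained from an open subgroup of $\GL_2(\Zhat)$ that
is a product of such groups. By \cite{Greicius}, some elliptic curve over a
number field has Galois image $\GL_2(\Zhat)$, and we base change it to the
fixed field of this subgroup.
\end{proof}

\noindent
Missing summands impose conditions on $K$. For odd $\ell$, let
$\Q^{(\ell)}$ be the subfield of degree $\ell$ of $\Q(\zeta_{\ell^2})$, and
put $\Q^{(2)}=\Q(\sqrt2)$.

\begin{lemma}
\label{lem:layer}
Let $q\in\Sigma(E)$, and if $\ell=2$ assume $-1\in G_{2q}$. Then
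$\Q^{(\ell)}\subset K$.
\end{lemma}

\begin{proof}
For odd $\ell$, the order of $G_{\ell q}$ is not divisible by $q$. This
follows from \eqref{eq:tower} if $q>\ell$, and from Lemma
\ref{lem:elements}(a) and (i) if $q=\ell$. So $\ell$ divides the index of
$\det G_{\ell q}=\Gal(K(\zeta_{\ell q})/K)$ in the cyclic group
$(\Z/\ell q\Z)^*$, as required.

For $\ell=2$, the assumption excludes $q=2$, so $4\in\Sigma(E)$. We show
that every $g\in G_8$ has determinant $\pm1$. If $g\equiv1\bmod2$, we apply
Lemma \ref{lem:elements}(b) and (ii) to both $g$ and $-g$, and find that
$g$ is $\pm1$ or conjugate to $\diag(1,-1)$. If $g$ has order $2$ modulo
$2$, this gives $g^2=\pm1$, and \eqref{eq:CH} applies. If $g$ has order $3$
modulo $2$, we use $\det g=\det g^3$.
\end{proof}

\section{Families of twists}
\label{S:twists}

\noindent
From now on, implied constants may depend on $K$ and on the norm. Absolute
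values are normalized so that the product formula holds, and
$K_\infty=\R\otimes_\Q K$ has the Haar measure for which $\cO_K$ has
covolume $1$.

\begin{lemma}
\label{lem:lattice}
A fractional ideal $\ga$ has a fundamental domain in $K_\infty$ of diameter
$O(N\ga^{1/n})$. For positive reals $(R_v)_{v\mid\infty}$, the number of
non-zero $w\in\ga$ with $|w|_v\le R_v$ for all $v\mid\infty$ is
$O(\rho)$, where $\rho=N\ga^{-1}\prod_vR_v$.
\end{lemma}

\begin{proof}
Every non-zero $w\in\ga$ satisfies $\prod_{v\mid\infty}|w|_v\ge N\ga$. So
the first minimum of $\ga$ is $\gg N\ga^{1/n}$, and Minkowski's second
theorem gives the first claim. If $\rho<1$, there are no $w$ to count.
Otherwise, we subdivide a single coordinate to cut the region into
$O(\rho)$ pieces, each too small to contain two points of $\ga$.
\end{proof}

\noindent
For $j\in K\setminus\{1728\}$, let $\gn_j\subset\cO_K$ be the numerator
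ideal of $j-1728$.

\begin{lemma}
\label{lem:familycount}
The number of curves in $S_X$ from a family of degree $d$ is asymptotic to
a positive multiple of $X^{n/d}$. If the family has $j$-invariant
$j\ne0,1728$, this number is $O(X^{n/d}N\gn_j^{-1/12})$, uniformly in the
family.
\end{lemma}

\begin{proof}
The $\lambda$ in \eqref{eq:families} giving integral models are the
non-zero elements of a fractional ideal $\ga$, and all members of the
family arise from the same finite number of $\lambda$. After scaling by
$X^{-1/d}$, the region in $K_\infty$ defined by the norm condition tends to
a bounded Jordan measurable region of positive volume. This gives the
asymptotic formula.

For $j\ne0,1728$, Lemma \ref{lem:lattice} gives the bound
$O(X^{n/d}N(b\ga^d)^{-1/d})$. The identity
$j-1728=-6^6b^2/(4a^3+27b^2)$, applied to all integral members of the
family, shows that $\gn_j$ divides $6^6(b\ga^d)^2$. As $2d\le12$, the bound
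follows.
\end{proof}

\begin{lemma}
\label{lem:twists}
For $j\in K$ and $q\in\Sigma_K$, the models $E=E_{a,b}$ over $K$ with
$j(E)=j$ and $q\in\Sigma(E)$ form a union of $O(1)$ families. These can be
chosen so that each has a member with $-1\in G_{\ell q}$, unless it has
degree $4$ or $6$, or degree $2$ and $j=0$.
\end{lemma}

\begin{proof}
Fix a model $E=E_{a,b}$ with invariant $j$. Let $\rho$ be the Galois
representation on $E[\ell q]$, and let $\mu_m$, with $m\in\{2,4,6\}$, be
the geometric automorphism group of $E$. The models with invariant $j$
correspond bijectively to the $c\in K^*$, via $E^c=E_{u^4a,u^6b}$ with
$u^m=c$. The families correspond to the cosets of the groups $K^{*e}$ with
$e\mid m$. Their degree is $3e$ if $m=2$, and $e$ otherwise. Transported to
$E[\ell q]$, the representation of $E^c$ is
$$
\rho_c(\sigma)=[\sigma(u)/u]\circ\rho(\sigma).
$$

Put $F=K(E[\ell q],\zeta_{12})$, and suppose $q\in\Sigma(E^c)$. On
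$\Gal(\overline K/F)$, the map $\sigma\mapsto\sigma(u)/u$ is a
homomorphism, with image $\mu_{m/e}$ say. Then $c\in F^{*e}$, and the image
of $\rho_c$ contains $\mu_{m/e}$. For $c'\in cK^{*e}$, we have
$\rho_{c'}(\sigma)\in\mu_{m/e}\,\rho_c(\sigma)$ for all $\sigma$. So the
image of $\rho_{c'}$ lies in that of $\rho_c$, and $q\in\Sigma(E^{c'})$ by
\eqref{eq:cheb}.

There are $O(1)$ such cosets $cK^{*e}$, as $[F:K]$ is bounded and
$(K^*\cap F^{*e})/K^{*e}$ is isomorphic to $H^1(\Gal(F/K),\mu_e)$.
Finally, the exceptions in the statement are the cases where $m/e$ is odd.
\end{proof}

\noindent
Let $\cF(j,\Sigma)$ be the set of models $E=E_{a,b}$ over $K$ with $j(E)=j$
and $\Sigma(E)=\Sigma$.

\begin{proposition}
\label{prop:fixedj}
If $\cF(j,\Sigma)$ is non-empty, then $\#(\cF(j,\Sigma)\cap S_X)$ is
asymptotic to a positive multiple of $X^{n/d}$ for some
$d=d(j,\Sigma)\in\{1,2,3,4,6\}$. For $j\ne0,1728$, this number is
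$O(X^{n/d}N\gn_j^{-1/12})$ uniformly in $j$ and $X\ge1$, and $2\in\Sigma$
implies $d=6$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:twists}, $\cF(j,\Sigma)$ is a Boolean combination of
$O(1)$ families. By their description as cosets, a non-empty intersection
of families is a family, and a family properly contained in another has
larger degree. So $\cF(j,\Sigma)$ is a disjoint union of $O(1)$ sets, each
obtained from a family by removing finitely many families of larger degree.
Both estimates now follow from Lemma \ref{lem:familycount}.

If $j\ne0,1728$ and $d\ne6$, then $\cF(j,\Sigma)$ contains all but finitely
many quadratic twists of a curve. One of these has $-1\in G_4$, so
$2\notin\Sigma$.
\end{proof}

\section{Missing summands of order greater than 2}
\label{S:large}

\noindent
If $\Sigma(E)\not\subset\{2\}$, then Theorem \ref{thm:types} shows that
$\Sigma(E)$ contains $4$, $9$ or an odd prime. This makes the Galois image
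very small.

\begin{lemma}
\label{lem:index}
Let $q\in\Sigma(E)$ be $4$, $9$ or an odd prime, and put
$\Gamma=G_{\ell q}\cap\SL_2(\Z/\ell q\Z)$. Then $\pm\Gamma$ has index at
least $32$ in $\SL_2(\Z/\ell q\Z)$.
\end{lemma}

\begin{proof}
For $q\ge5$, the group $\Gamma$ embeds in $\SL_2(\FF_\ell)$, so the index is
at least $q^3/2$. For $q=3$, its order is prime to $3$, so the index is
divisible by $81$.

Let $q=4$. As $\SL_2(\Z/8\Z)$ has order $384$, we need
$\#(\pm\Gamma)\le12$. By Lemma \ref{lem:elements}(b), the kernel of
$\Gamma\to\SL_2(\FF_2)$ has order at most $2$, so $\#\Gamma$ divides $12$.
Suppose that it equals $12$. The non-trivial element $-1+4y$ of the kernel
is central in $\Gamma$, so $y$ commutes with $\SL_2(\FF_2)$ and the element
is scalar. If $g\in\Gamma$ has order $2$ modulo $2$, then $g^2$ is
therefore scalar, and $g^2=-1$ by \eqref{eq:CH}. Thus $\pm\Gamma=\Gamma$.
\end{proof}

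\noindent
Let $H$ be the multiplicative height relative to $K$. Roth's theorem
\cite[Theorem 6.2.3]{BG}, applied to the nearest zero of $f$ at each
infinite place, gives the following. If the zeros of a non-constant
function $f\in K(\PP^1)$ have multiplicity at most $m$, and $\eta>0$, then
\begin{equation}
\label{eq:roth}
\prod_{v\mid\infty}\min(1,|f(\tau)|_v)\gg_{f,\eta}H(\tau)^{-2m-\eta}
\end{equation}
for all $\tau\in\PP^1(K)$ with $f(\tau)\ne0,\infty$. For a non-constant
function $f$ on a curve of genus $1$, Siegel's theorem
\cite[Theorem IX.3.1]{Sil} shows that the same product is
$\gg_{f,\eta}H(f(\tau))^{-\eta}$.

\begin{proposition}
\label{prop:summable}
Let $J$ be the set of $j$-invariants other than $0$ and $1728$ of the
curves $E/K$ with $\Sigma(E)\not\subset\{2\}$. Then
$\sum_{j\in J}N\gn_j^{-1/12}$ converges.
\end{proposition}

\begin{proof}
Only finitely many groups $G=G_{\ell q}$ occur in Lemma \ref{lem:index}.
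Each defines a smooth, projective, geometrically irreducible modular curve
$X_G$ over $K$, and $J$ is contained in the union of the sets $j(X_G(K))$.
The degree of $j\colon X_G\to\PP^1$ is the index in that lemma, and the
zeros of $j-1728$ have multiplicity at most $2$. We use the identity
$$
N\gn_j=H(j-1728)\prod_{v\mid\infty}\min(1,|j-1728|_v).
$$
If $X_G$ has genus at least $2$, then $X_G(K)$ is finite \cite{Faltings}.
In genus $1$, we have $N\gn_j\gg H(j)^{1/2}$, and by the Mordell--Weil
theorem the number of points with $H(j)\le Y$ grows at most like a power of
$\log Y$. In genus $0$, we have $X_G\cong\PP^1$, and \eqref{eq:roth} with
$\eta=1$ gives
$$
N\gn_{j(\tau)}^{-1/12}\ll H(\tau)^{-(32-5)/12}=H(\tau)^{-9/4}.
$$
By Schanuel's theorem, there are $O(Y^2)$ points with $H(\tau)\le Y$. The
sum converges in all three cases.
\end{proof}

\section{Missing summands of order 2}
\label{S:two}

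\noindent
By Proposition \ref{prop:criterion}, we have $2\in\Sigma(E)$ if and only if
$Z(2)=Z(4)$. Over $\Q$, these curves form the family $X_{20b}$ of
\cite{RZB}; see \cite[Theorem 1.4]{DLR}. We need a description that holds
over every $K$ and exhibits the action of a torus.

\begin{proposition}
\label{prop:param}
An elliptic curve $E=E_{a,b}$ over $K$ has $2\in\Sigma(E)$ if and only if
there exist $w,r,z\in K$ with
\begin{equation}
\label{eq:param}
r^2+8w^6=3z^2,\qquad a=w(2r-7w^3),\qquad b=\tfrac16z(44w^3-r).
\end{equation}
\end{proposition}

\noindent
With $\delta=r+10w^3$, the equations \eqref{eq:param} imply
\begin{equation}
\label{eq:delta}
4(4a^3+27b^2)=\delta^4,\qquad 27w^4-2\delta w+a=0.
\end{equation}

\begin{proof}
We start with some identities over $\overline K$. Let $i^2=-1$ and
$\zeta=(-1+i\sqrt3)/2$. The triples $(\xi_k)_{k\in\Z/3\Z}$ with
$\sum\xi_k^2=0$ are those of the form
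$$
\xi_k=2w+\zeta^k\alpha+\zeta^{-k}\beta,\qquad\alpha\beta=-2w^2.
$$
Define $r$ and $z$ by $\alpha^3=r+z\sqrt3$ and $\beta^3=r-z\sqrt3$. Then
$r^2+8w^6=3z^2$, and every solution of this equation arises in this way. We
have
\begin{equation}
\label{eq:symmetric}
P(x):=\prod_k(x-\xi_k)=x^3-6wx^2+18w^2x-2\delta,\qquad
\prod_k(\xi_{k+1}-\xi_{k-1})=-18iz.
\end{equation}
The linear system
\begin{equation}
\label{eq:roots}
\textstyle\sum_ke_k=0,\qquad 2i(e_{k+1}-e_{k-1})=\xi_k^2
\end{equation}
has the unique solution $e_k=(\xi_{k-1}^2-\xi_{k+1}^2)/(6i)$. Putting
$\lambda=4w\alpha+\beta^2$ and $\mu=4w\beta+\alpha^2$, we get
$\xi_k^2=\zeta^k\lambda+\zeta^{-k}\mu$ and
$e_k=(\zeta^{-k}\mu-\zeta^k\lambda)/(2\sqrt3)$. Hence
$$
\prod_k(x-e_k)=x^3+\frac{\lambda\mu}4\,x+\frac{\lambda^3-\mu^3}{24\sqrt3}.
$$
As $\lambda\mu=8wr-28w^4$ and $\lambda^3-\mu^3=2\sqrt3\,z(88w^3-2r)$, this
is $x^3+ax+b$ with $a$ and $b$ as in \eqref{eq:param}. Recall also that
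$Z(4)$ is generated over $Z(2)$ by the square roots of all differences of
roots of $x^3+ax+b$; see \cite[Proposition X.1.4]{Sil}.

Suppose that \eqref{eq:param} has a solution in $K$, and form the $\xi_k$.
As $2i=(1+i)^2$, we have $Z(4)=K(i,\xi_0,\xi_1,\xi_2)$. Let
$\sigma\in\Gal(Z(4)/Z(2))$. By \eqref{eq:symmetric}, there is a permutation
$\pi$ with $\sigma\xi_k=\xi_{\pi k}$ and $\sigma i=\sgn(\pi)i$. (For $z=0$,
two of the $\xi_k$ coincide, and the sign of $\pi$ can be chosen freely.)
Then $e_k=\sigma e_k=e_{\pi k}$, so $\pi$ and $\sigma$ are trivial.

Conversely, suppose $Z(2)=Z(4)$, and let $G_4$ permute the indices of the
roots $e_k$ of $x^3+ax+b$. A transposition has determinant $-1$ on $E[4]$
by \eqref{eq:CH}, so $\sigma i=\sgn(\sigma)i$ for all $\sigma\in G_4$. The
elements $2i(e_{k+1}-e_{k-1})$ are therefore permuted in the same way as
the $e_k$. They have square roots $\xi_k\in Z(2)$. A transposition fixing
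$k$ sends $\xi_k$ to $\pm\xi_k$, and replacing $i$ by $-i$ changes this
sign. At most one orbit of indices has non-trivial stabilizers, so we may
choose $i$ and the $\xi_k$ such that $\sigma\xi_k=\xi_{\sigma k}$ for all
$\sigma$ and $k$. Now \eqref{eq:roots} holds, and \eqref{eq:symmetric} shows
that $w,r,z\in K$.
\end{proof}

\noindent
Let $K'=K\otimes_\Q\Q(\sqrt3)$, and let $\T/K$ be the torus of elements of
norm $1$ in $K'$. The equation
$$
r(t)+z(t)\sqrt3=(2+2\sqrt3)\,t
$$
identifies $\T$ with the conic $r^2+8=3z^2$. The solutions of
\eqref{eq:param} with $w\ne0$ are thus the triples $(w,w^3r(t),w^3z(t))$
with $(w,t)\in K^*\times\T(K)$, and they give
\begin{equation}
\label{eq:AB}
(a,b)=(w^4A(t),w^6B(t)),\qquad A=2r-7,\quad B=\tfrac16z(44-r).
\end{equation}
Call a place $v$ of $K$ \emph{split} if $\sqrt3\in K_v$; this includes all
infinite places. A choice of $\sqrt3\in K_v$, taken from a fixed root in
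$K$ if there is one, gives an isomorphism $t\mapsto t_v$ from $\T(K_v)$ to
$K_v^*$. In the coordinate $t_v$, the functions $A$ and $B$ are Laurent
polynomials with extreme exponents $\pm1$ and $\pm2$, respectively. The
function $B$ has four simple zeros, none of which is a zero of $A$.

We call $t\in\T(K)$ \emph{cubic} if $3$ divides $\ord_\gp t_\gp$ for all
split primes $\gp\nmid6$.

\begin{lemma}
\label{lem:fibres}
If $t$ is not cubic and the pair $(a,b)$ in \eqref{eq:AB} has
$ab(4a^3+27b^2)\ne0$, then this pair arises from exactly $\#\mu_4(K)$
elements of $K^*\times\T(K)$.
\end{lemma}

\begin{proof}
The group $\mu_4(K)$ acts freely on the solutions of \eqref{eq:param}, by
$u\cdot(w,r,z)=(uw,u^3r,uz)$, and $u$ multiplies $\delta$ by $u^3$. Suppose
that there is a second orbit. By \eqref{eq:delta}, it contains a solution
$(w',r',z')$ with the same value of $\delta$. We have $w'\ne w$, since $w$,
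$\delta$ and $b\ne0$ determine $r$ and $z$. The identity
$$
27x^4-2\delta x+a=(x-w)P(3x+3w)
$$
shows that $P$ has the root $3w'+3w\in K$. This root is of the form
$2w+\alpha-2w^2/\alpha$ with $\alpha^3=r+z\sqrt3$. At a split prime
$\gp\nmid6$, it follows that $w^3(2+2\sqrt3)t_\gp$ is a cube in an
extension of $K_\gp$ of degree at most $2$. So $t$ is cubic, a
contradiction.
\end{proof}

\noindent
For $t\in\T(K)$, the $w\in K$ for which the pair \eqref{eq:AB} is integral
form a fractional ideal $\ga_t$. Its norm is $h(t)=\prod_\gp h_\gp(t)$,
where for $t\in\T(K_\gp)$ we put $h_\gp(t)=N\gp^m$, with $m$ the least
integer satisfying $4m+\ord_\gp A(t)\ge0$ and $6m+\ord_\gp B(t)\ge0$.

\begin{lemma}
\label{lem:height}
For $\gp\nmid6$, we have $h_\gp(t)=N\gp^{\lceil|\ord_\gp t_\gp|/3\rceil}$
if $\gp$ is split, and $h_\gp(t)=1$ otherwise. For $\gp\mid6$, the same
holds up to factors bounded above and below, and $h_\gp$ is invariant under
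an open subgroup of $\T(K_\gp)$.
\end{lemma}

\begin{proof}
For $\gp\nmid6$, equations \eqref{eq:param} and \eqref{eq:delta} show that
$a$ and $b$ are integral at $\gp$ if and only if $w$, $r$ and $z$ are, that
is, if and only if $w$ and $w^3t$ are. For $\gp\mid6$, the function $h_\gp$
is locally constant, which suffices on compact subsets of $\T(K_\gp)$. If
$\T(K_\gp)$ is not compact, then $\gp$ is split, and for large
$|\ord_\gp t_\gp|$ the valuations of $A$ and $B$ are those of their extreme
terms.
\end{proof}

\section{Counting on a torus}
\label{S:torus}

\noindent
In this section, we put $\nu=3$ if $K'$ is a field, and $\nu=5$ if it is
not. For given $t$, the number of $w$ yielding a curve in $S_X$ is roughly
proportional to $X^{n/6}/h(t)$. We first sum $1/h(t)$ over compact subsets
of $\T(K_\infty)$, on which we fix a Haar measure.

\begin{lemma}
\label{lem:equi}
There exists $\kappa>0$ such that every continuous, compactly supported
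function $\phi\ge0$ on $\T(K_\infty)$ satisfies
$$
\lim_{Y\to\infty}\ (\log Y)^{-\nu}
\sum_{t\in\T(K),\ h(t)\le Y}\frac{\phi(t)}{h(t)}=\kappa\int\phi .
$$
\end{lemma}

\begin{proof}
By approximation, we may assume that $\phi$ is smooth. By Karamata's
Tauberian theorem, it suffices to find $\kappa'>0$, independent of $\phi$,
with
\begin{equation}
\label{eq:abel}
\lim_{s\downarrow1}\ (s-1)^\nu\sum_{t\in\T(K)}\phi(t)h(t)^{-s}
=\kappa'\int\phi .
\end{equation}
On the group $\T_f$ of finite adelic points, $h$ is invariant under a
compact open subgroup $U=\prod U_\gp$ that is maximal at all $\gp\nmid6$.
Let $\cX$ be the group of unitary characters of $\T(\Ad_K)/\T(K)U$.
Restriction $\chi\mapsto\chi_\infty$ to $\T(K_\infty)$ has finite kernel
and closed image. For $s>1$, the series
$$
D(s,\chi)=\sum_{g\in\T_f/U}\chi(g)h(g)^{-s}
$$
is an absolutely convergent Euler product. By Lemma \ref{lem:height}, its
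factor at a split prime $\gp\nmid6$ is
$$
1+N\gp^{-s}\sum_{k=1}^3\bigl(\chi(\gp)^k+\chi(\gp)^{-k}\bigr)+O(N\gp^{-2s}).
$$
The factors at the other primes $\gp\nmid6$ are $1$, and those at
$\gp\mid6$ converge for $s>0$. Hence
$D(s,\chi)=R(s,\chi)\prod_{k=1}^3L(s,\chi^k)$, where
$$
L(s,\chi)=\prod_{\gp\nmid6\ \mathrm{split}}
\bigl(1-\chi(\gp)N\gp^{-s}\bigr)^{-1}
\bigl(1-\chi(\gp)^{-1}N\gp^{-s}\bigr)^{-1},
$$
and where $R$ is bounded and continuous on $[1,2]\times\cX$ with
$R(1,1)>0$.

The periodization of $\phi\cdot h^{-s}$ over $\T(K)$ is a sum of translates
of one continuous, compactly supported function, with summable
coefficients. Its Fourier transform $\widehat\phi(\chi_\infty)D(s,\chi)$ is
integrable, as $\widehat\phi$ decays rapidly and $|D(s,\chi)|\le D(s,1)$.
For a suitable Haar measure on $\cX$, Fourier inversion gives
$$
\sum_{t\in\T(K)}\phi(t)h(t)^{-s}
=\int_\cX\widehat\phi(\chi_\infty)D(s,\chi)\,d\chi .
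$$

Suppose that $K'$ is a field. Then $\T$ is anisotropic and $\cX$ is
discrete. Up to an Euler product that converges absolutely at $s=1$, the
function $L(s,\chi)$ is the $L$-function of the Hecke character
$x\mapsto\chi(x/\bar x)$ of $K'$. For $\chi\ne1$, this character is
non-trivial by Hilbert's Theorem 90. So $(s-1)^3D(s,\chi)$ tends to $0$ for
$\chi\ne1$, and to a positive limit for $\chi=1$. Dominated convergence
gives \eqref{eq:abel}.

Otherwise $\T$ is the multiplicative group, and $L(s,\chi)$ is the product
of the Hecke $L$-functions of $\chi$ and $\chi^{-1}$ over $K$, without
their factors at $\gp\mid6$. Consider the finitely many segments
$\{\chi_0|\cdot|^{iy}:|y|\le1\}$ with $\chi_0^6=1$. Outside these, the
convexity bound \cite{Rademacher} shows that $D(s,\chi)$ grows at most
polynomially in $\chi_\infty$, uniformly for $1<s\le2$, so this part of the
integral is bounded. If $\chi_0\ne1$, then $\chi_0^k=1$ for at most one
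$k\le3$, and the segment contributes
$$
\ll_\phi\int_{-1}^1\frac{dy}{(s-1)^2+y^2}\ll(s-1)^{-1}.
$$
For $\chi_0=1$, the integrand is
$\Phi(s,y)\prod_{k=1}^3((s-1)^2+k^2y^2)^{-1}$, where $\Phi$ is continuous
on $[1,2]\times[-1,1]$ and $\Phi(1,0)$ is a fixed positive multiple of
$\int\phi$. The substitution $y=(s-1)y'$ gives \eqref{eq:abel} with
$\nu=5$.
\end{proof}

\noindent
To remove the restriction to compact sets, we need upper bounds that hold
in arbitrarily small regions. A \emph{box} of volume
$\eps=\prod_{v\mid\infty}\eps_v$ is a subset of $\T(K_\infty)$ defined by
inequalities $|t_v/c_v-1|_v\le\eps_v$, with $c_v\in K_v^*$ and
$0<\eps_v\le1/4$.

Let $\cI$ be the group of fractional ideals of $K$ supported on the split
primes. For $\gc\in\cI$, put $[\gc]=\prod_\gp N\gp^{|\ord_\gp\gc|}$. The
number of $\gc$ with $[\gc]\le M$ is at most the number of integral ideals
of $K'$ of norm at most $M$, so it is
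\begin{equation}
\label{eq:ideals}
O\bigl(M(\log2M)^{(\nu-3)/2}\bigr).
\end{equation}
The homomorphism $\dv\colon\T(K)\to\cI$ sending $t$ to
$\prod\gp^{\ord_\gp t_\gp}$ has finitely generated kernel and finite
cokernel, by the unit theorem and the finiteness of the class group
of $K'$.

\begin{lemma}
\label{lem:box}
Let $k\in\{1,2,3\}$, $\gd\in\cI$ and $M\ge1$. A box of volume $\eps$
contains $O(1+\eps M)$ points $t\in\T(K)$ such that $\dv t=\gd\gc^k$ for
some $\gc$ with $[\gc]\le M$. The implied constant depends only on $K$.
\end{lemma}

\begin{proof}
The group $\dv^{-1}(\cI^k)/\T(K)^k$ is finite, so we may restrict to the
points in one coset $t_0\T(K)^k$. Write each of them as $t=t_0u^k$. The
elements $u$ lie in $O(1)$ boxes of volume $O(\eps)$. Given $\eta>0$, we can
cover these by $O(1+\eps M/\eta)$ boxes of volume at most $\eta/M$.

Suppose that one of the smaller boxes contains $u\ne u'$. Then
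$\theta=u/u'$ has $[\dv\theta]\le M^2$, and
$y=\theta+\theta^{-1}-2=(\theta-1)^2/\theta$ is a non-zero element of $K$
with
$$
\prod_{\gp<\infty}|y|_\gp\le M^2,\qquad
\prod_{v\mid\infty}|y|_v\ll(\eta/M)^2.
$$
For a small enough constant $\eta$, this contradicts the product formula.
\end{proof}

\noindent
Let $W\subset\T(K_\infty)$ be the open set on which $B$ is non-zero at all
infinite places. For $t\in W$, put
$$
V(t)=\operatorname{vol}\{w\in K_\infty:\|(0,w^6B(t))\|<1\}.
$$
This is a continuous function with
$V(t)\asymp\prod_{v\mid\infty}|B(t)|_v^{-1/6}$.

\begin{lemma}
\label{lem:tail}
The function $V$ is integrable on $W$. For every $\eta>0$, there is a
compact set $C\subset W$ such that for all $Y\ge2$ we have
$$
\sum_{t\in\T(K)\cap(W\setminus C),\ h(t)\le Y}\frac{V(t)}{h(t)}
\le\eta(\log Y)^\nu .
$$
\end{lemma}

\begin{proof}
For a vector $\mathbf m=(m_v)_{v\mid\infty}$ of integers, let
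$W_{\mathbf m}\subset W$ be the compact set defined by
$2^{m_v}\le|B(t)|_v\le2^{m_v+1}$, and put
$$
\Theta=\prod_{m_v>0}2^{m_v},\qquad\eps=\prod_{m_v<0}2^{m_v}.
$$
If $m_v\ge0$, then $t_v$ is confined to two annuli with bounded ratio of
radii. If $m_v<0$, then $|t_v-c|_v\ll2^{m_v}$ for one of the four simple
zeros $c$ of $B$. So $W_{\mathbf m}$ is covered by $O(1)$ boxes of volume
$O(\eps)$. As $V\asymp(\Theta\eps)^{-1/6}$ on $W_{\mathbf m}$, we see that
$V$ is integrable.

Let $t\in\T(K)\cap W_{\mathbf m}$. Then $H(B(t))\ll\Theta\,[\dv t]^2$. On
the projective line that compactifies $\T$, the function $B$ has degree
$4$, so \eqref{eq:roth} with exponent $5/2$ gives
$\eps\gg H(B(t))^{-5/8}$. It follows that
\begin{equation}
\label{eq:lower}
[\dv t]^{-1/4}\ll\Theta^{1/8}\eps^{1/5}.
\end{equation}

Factor $\dv t=\gc_1\gc_2^2\gc_3^3$ as follows: if $\gp$ has exponent
$\pm(3e+k)$ with $e\ge0$ and $0\le k\le2$, put $\gp^{\pm e}$ in $\gc_3$,
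and if $k\ne0$ put $\gp^{\pm1}$ in $\gc_k$. Let $M_k$ be the power of $2$
with $M_k\le[\gc_k]<2M_k$, and put $M=\max_kM_k$. By Lemma
\ref{lem:height},
$$
h(t)\asymp M_1M_2M_3,\qquad[\dv t]\asymp M_1M_2^2M_3^3.
$$
We bound in two ways the sum $S$ of $1/h(t)$ over the points of
$\T(K)\cap W_{\mathbf m}$ with a given triple $(M_1,M_2,M_3)$. First, take
$k$ with $M_k=M$. We choose the other two ideals using \eqref{eq:ideals},
and apply Lemma \ref{lem:box} to $\gc_k$. This gives
$$
S\ll(\log2M)^{\nu-3}(\eps+M^{-1}).
$$
Second, Lemma \ref{lem:box} applied to $\dv t$ itself gives, with
\eqref{eq:lower} and $M_1M_2M_3\gg[\dv t]^{1/4}$,
$$
S\ll\frac{1+\eps M_1M_2^2M_3^3}{M_1M_2M_3}
\ll\Theta^{1/8}\eps^{1/5}+\eps M^3.
$$
By the first bound, the triples with $\eps^{-1/4}<M\ll Y$ contribute
$O(\eps(\log Y)^\nu+\eps^{1/5})$. By the second, those with
$M\le\eps^{-1/4}$ contribute $O(\Theta^{1/8}\eps^{1/5}\log^3(2/\eps))$.
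Altogether, the sum of $V(t)/h(t)$ over the points of
$\T(K)\cap W_{\mathbf m}$ with $h(t)\le Y$ is
$$
\ll\Theta^{-1/24}\eps^{1/30}\log^3(2/\eps)\,(\log Y)^\nu
\ll2^{-\sum_v|m_v|/40}(\log Y)^\nu .
$$
This is summable over $\mathbf m$, so a finite union of sets
$W_{\mathbf m}$ serves as $C$.
\end{proof}

\begin{proposition}
\label{prop:two}
The number of $E=E_{a,b}\in S_X$ with $ab\ne0$ and $2\in\Sigma(E)$ is
asymptotic to $cX^{n/6}(\log X)^\nu$, where
$$
c=\frac{\kappa\,(n/6)^\nu}{\#\mu_4(K)}\int_WV>0.
$$
\end{proposition}

\begin{proof}
For $t\in\T(K)\cap W$, let $Q_X(t)$ be the number of non-zero $w\in\ga_t$
with $\|(w^4A(t),w^6B(t))\|<X$. Lemma \ref{lem:lattice} gives
\begin{equation}
\label{eq:upper}
Q_X(t)\ll X^{n/6}V(t)/h(t).
\end{equation}
By \eqref{eq:delta}, all conjugates of such a $w$ are $O(X^{1/4})$, so
$Q_X(t)=0$ unless $h(t)\ll X^{n/4}$. By Lemma \ref{lem:tail}, the points
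$t$ outside a large compact set $C\subset W$ therefore contribute an
arbitrarily small multiple of $X^{n/6}(\log X)^\nu$ to $\sum_tQ_X(t)$.

Let $\psi\colon W\to[0,1]$ be continuous, compactly supported and equal to
$1$ on $C$, and let $t$ lie in its support. If $h(t)\le X^{n/6}/\log X$, the
lattice $X^{-1/6}\ga_t$ has a fundamental domain of diameter $o(1)$. The
translates of this domain by the $Q_X(t)$ lattice points being counted and
by $0$ fill out a set lying between the two regions
$\|(0,w^6B(t))\|<1\pm o(1)$, since the rescaled first coordinate
$X^{-1/3}w^4A(t)$ tends to $0$. Uniformly for these $t$, we obtain
$$
Q_X(t)=(1+o(1))X^{n/6}V(t)/h(t).
$$
By \eqref{eq:upper}, the other $t$ in the support with $Q_X(t)\ne0$ satisfy
$X^{n/6}/\log X<h(t)\ll X^{n/6}$. By Lemma \ref{lem:equi}, they contribute
$o(X^{n/6}(\log X)^\nu)$. Applying that lemma to $\phi=\psi V$ and letting
$C$ exhaust $W$, we find
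$$
\sum_tQ_X(t)\sim\kappa\,(n/6)^\nu\Bigl(\int_WV\Bigr)X^{n/6}(\log X)^\nu .
$$

The finitely many $t$ with $A(t)=0$ or $r(t)=-10$ contribute $O(X^{n/6})$ to
this sum. The cubic $t$ are negligible as well. Indeed, they have
$\dv t=\gd\gc^3$ with $\gd$ in a finite set and $[\gc]\asymp h(t)$. By
Lemma \ref{lem:box}, a fixed compact set contains $O(M)$ of them with
$h(t)\le M$, so those in $C$ contribute $O_C(X^{n/6}\log X)$. The result
now follows from Proposition \ref{prop:param} and Lemma \ref{lem:fibres}.
\end{proof}

\section{Distribution of non-generic point groups}
\label{S:distribution}

\noindent
We can now add up the contributions of all $j$-invariants.

\begin{proof}[Proof of Theorem \ref{thm:each}]
Proposition \ref{prop:fixedj} counts the curves with $j=0$ and $j=1728$. Let
$N_\Sigma(X)$ be the number of other curves in $S_X$ with
$\Sigma(E)=\Sigma$.

Suppose that $\Sigma\ne\{2\}$ and that $N_\Sigma$ is not identically zero.
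Let $d$ be the least value of $d(j,\Sigma)$ for $j\in J$. In
$$
X^{-n/d}N_\Sigma(X)=\sum_{j\in J}X^{-n/d}\,\#(\cF(j,\Sigma)\cap S_X),
$$
each term has a limit, at least one limit is positive, and the terms are
$O(N\gn_j^{-1/12})$ uniformly. By Proposition \ref{prop:summable} and
dominated convergence, the sum has a positive limit.

If $\Sigma$ properly contains $\{2\}$, then $d=6$ by Proposition
\ref{prop:fixedj}, so $N_\Sigma(X)\ll X^{n/6}$. There are finitely many
such $\Sigma$, so $N_{\{2\}}(X)$ satisfies the asymptotic formula of
Proposition \ref{prop:two}. In both cases, adding the curves with $j=0$ and
$j=1728$ gives a formula of the required shape.
\end{proof}

\noindent
To compute $d_K$, we need some information on the two special
$j$-invariants.

\begin{lemma}
\label{lem:CM}
Let $E/K$ have $j$-invariant $0$ or $1728$, let $F$ be $\Q(\sqrt{-3})$ or
$\Q(i)$ accordingly, and let $q\in\Sigma(E)$. Then $KF$ contains a
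non-trivial abelian $\ell$-extension of $F$ unramified outside $\ell$, which
can be taken non-cyclic if $\ell\ge5$. If $j=0$ and $q=4$, then $4$ divides
$[KF:F]$.
\end{lemma}

\begin{proof}
The absolute Galois group of $KF$ acts on $E[\ell q]$ through a subgroup
$\Gamma$ of $C=(\cO_F/\ell q\cO_F)^*$. Let $R$ be the ray class field of
$F$ modulo $\ell q$. The theory of complex multiplication
\cite[Chapter II]{Sil2} identifies $\Gal(R/F)$ with $C/\cO_F^*$, and
$\Gal((KF\cap R)/F)$ with $C/\cO_F^*\Gamma$. The kernel
$C_1\cong(\Z/\ell\Z)^2$ of reduction modulo $q$ on $C$ meets $\Gamma$
trivially, as $Z(q)=Z(\ell q)$. Hence $C_1\cap\cO_F^*\Gamma$ embeds in the
cyclic group $\cO_F^*\Gamma/\Gamma$, of order dividing $12$. So the image of
$C_1$ in $C/\cO_F^*\Gamma$ is non-trivial, and non-cyclic if $\ell\ge5$.

For $j=0$ and $q=4$, the ring $\cO_F/2\cO_F$ is a field, so Lemma
\ref{lem:elements}(b) shows that the $2$-part of $\Gamma$ has order at most
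$2$. That of $\cO_F^*\Gamma$ then has order at most $4$, whereas that of
$C$ has order $16$.
\end{proof}

\begin{proposition}
\label{prop:values}
The least degree $d_K$ of a family of non-generic curves over $K$ is well
defined, and has the following properties.
\begin{itemize}
\item[(a)] If $\sqrt3\in K$, then $d_K\le2$.
\item[(b)] If every prime number lies below a prime of $K$ that is not
wildly ramified, then $d_K=6$.
\item[(c)] We have $d_K=2$ for $K=\Q(\sqrt3)$ and $d_K=4$ for
$K=\Q(\sqrt{-2})$. All other quadratic fields $K\ne\Q(\sqrt2)$ have $d_K=6$.
\item[(d)] Let $K=\Q(E_0[25])$ for an elliptic curve $E_0/\Q$. Then $d_K=1$
if $j(E_0)=0$, and $d_K=3$ if $\Gal(K/\Q)=\GL_2(\Z/25\Z)$.
\end{itemize}
\end{proposition}

\begin{proof}
The solution $(w,r,z)=(1,2,2)$ of \eqref{eq:param} shows that $E_{-3,14}$
is non-generic over every $K$. Its models form a family of degree $6$. The
solutions $(0,\lambda\sqrt3,\lambda)$ prove (a).

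A non-generic family of degree $d_K$ is covered by finitely many of the
families in Lemma \ref{lem:twists}, and by Lemma \ref{lem:familycount} one
of these has degree $d_K$. In (b) and (c), the field $K$ contains no
$\Q^{(\ell)}$. By Lemmas \ref{lem:layer} and \ref{lem:twists}, we can then
only have $d_K<6$ if there is a curve $E/K$ with $2$ or $4$ in $\Sigma(E)$,
and with either $j(E)=0$ and $d_K=2$, or $j(E)=1728$ and $d_K=4$.

For such a curve, Lemma \ref{lem:CM} gives a quadratic extension of $F$ in
$KF$ that is unramified outside $2$. As $F$ has class number $1$, it is
wildly ramified at the unique prime of $F$ over $2$. Then all primes of $K$
over $2$ are wildly ramified. This proves (b).

Let $K\ne\Q(\sqrt2)$ be quadratic. If $j(E)=1728$, then $K(i)/\Q(i)$ is
quadratic and unramified outside $2$, so $K=\Q(\sqrt{-2})$. Over this
field, the solution $(1,2\sqrt{-2},0)$ does give a family of degree $4$. If
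$j(E)=0$, then Lemma \ref{lem:CM} excludes $4\in\Sigma(E)$. So
\eqref{eq:param} holds with $a=0\ne b$, which gives $r^2=3z^2\ne0$ or
$4z^2=27w^6\ne0$. Hence $K=\Q(\sqrt3)$, and (c) follows.

In (d), the twisting formula in the proof of Lemma \ref{lem:twists} shows
that all curves over $K$ with invariant $j(E_0)$ have $G_{25}$ of order
prime to $5$, so they have $5\in\Sigma(E)$. They form a family of degree
$1$ in the first case, and of degree $3$ in the second. In the second case,
as $\SL_2(\Z/25\Z)$ is perfect, the maximal abelian subextension of $KF/F$
is $F(\zeta_{25})$ for both fields $F$. It is cyclic and totally ramified
above $5$. By Lemma \ref{lem:CM}, all curves over $K$ with $j=0$ or
$j=1728$ are generic, so $d_K\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Summing Theorem \ref{thm:each} over the non-empty subsets of $\Sigma_K$, we
find that either $N_K(X)\sim cX^{n/d}$ with $d\le4$, or
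$N_K(X)\sim cX^{n/6}(\log X)^\nu$ with $\nu$ as in Section \ref{S:torus}.
In the second case, put $d=6$. Lemma \ref{lem:familycount} gives
$d\le d_K$. If $d<6$, the proof of Theorem \ref{thm:each} shows that
$d=d(j,\Sigma)$ for some $j$ and some $\Sigma\ne\emptyset$. By Lemma
\ref{lem:twists}, $\cF(j,\Sigma)$ is covered by finitely many non-generic
families, and one of them must have degree at most $d$. Thus $d=d_K$ in all
cases.

If $d_K=6$, then $\sqrt3\notin K$ by Proposition \ref{prop:values}(a), so
$\nu=3$. The rest of that proposition gives the criterion for $d_K=6$ and
realizes all five values, since almost all $E_0/\Q$ have
$G_{25}=\GL_2(\Z/25\Z)$ by \cite{Jones}. Finally, if all primes of $K$ over
$\ell$ are wildly ramified, then $\ell$ divides both $n$ and the
discriminant of $K$.
\end{proof}

\begin{remark}
For $d_K=6$, Theorem \ref{thm:each} shows that the exceptions have a
universal group of their own: all but a fraction $O((\log X)^{-3})$ of the
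non-generic curves in $S_X$ have adelic point group $\cE_n(\{2\})$. Over
$\Q$, all of them do, as $Z(q)=Z(\ell q)$ forces $q=2$ by
\cite[Theorem 1.4]{DLR}. The non-generic curves over $\Q$ are therefore
exactly those given by \eqref{eq:param}.
\end{remark}

\begin{remark}
We do not obtain error terms, and we do not have a closed formula for $d_K$
that covers all fields. If $K$ contains some $\Q^{(\ell)}$, deciding
whether $d_K\le3$ can require finding the $K$-rational points of the
modular curves in Section \ref{S:large}. For $K=\Q(\sqrt2)$, the solution
$(1,44,18\sqrt2)$ of \eqref{eq:param} shows that $d_K\le4$, and we have not
determined the exact value.
\end{remark}

\end{document}
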